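\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\val}{\mathsf{val}}
\newcommand{\pmax}{p_{\max}}

\begin{document}
\title{\Large Machine Activation with Makespan $2T$ and Cost Ratio $1+\ln(n/OPT)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
In the machine activation problem, $n$ jobs must be scheduled on unrelated machines with makespan at most $T$, and using machine $i$ incurs an activation cost $a_i$. For costs normalized to $a_i\le 1$, Khuller, Li and Saha obtain makespan $(2+\epsilon)T$ at $2(1+\frac1\epsilon)(1+\ln\frac{n}{OPT})$ times the optimal cost. For makespan $2T$, the known cost ratios are logarithmic in $n$ itself.

We give a deterministic polynomial time algorithm with makespan $2T$ and cost ratio $1+\ln\frac{n}{OPT}$. It also handles assignment costs, and loses nothing on them. If some schedule has makespan $T$, activation cost $A$ and assignment cost $C$, then we pay at most $C+(1+\ln\bar n)A$. Here $\bar n$ is the average number of jobs on an active machine of that schedule, weighted by activation cost. By known hardness results, the makespan factor is optimal and the factor on $A$ is optimal up to an additive $O(\ln\ln \bar n)$.

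We also show that each machine can be charged for its own jobs only. If the schedule places $n_i$ jobs on machine $i$, we obtain makespan $2T$ and cost $C+\sum_i a_i\big((1+\epsilon)\ln n_i+O(1/\epsilon)\big)$, where the sum is over its active machines.
\end{abstract}

\section{Introduction}

A data center is built for its peak demand, and at other times it can save energy by running only some of its machines. The machines differ in speed, in power consumption and in the data they hold. So the choice of machines cannot be separated from the assignment of jobs. Khuller, Li and Saha \cite{KLS} formalized this as the \emph{machine activation} problem.

We are given a set $M$ of $m$ machines, a set $J$ of $n$ jobs and a bound $T$. Job $j$ takes time $p_{i,j}$ on machine $i$ and incurs an assignment cost $c_{i,j}\ge0$ there. Machine $i$ incurs an activation cost $a_i\ge 0$ if it receives any job. The cost of a schedule is the sum of its activation and assignment costs. We call a schedule \emph{feasible} if its makespan is at most $T$, and we assume that one exists. The problem contains both set cover and makespan minimization, so the cost and the makespan must both be approximated. An $(\alpha,\beta)$-approximation has makespan at most $\alpha T$ and cost at most $\beta\cdot OPT$, where $OPT$ is the least cost of a feasible schedule.

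The main theorem of \cite{KLS}, which has no assignment costs, is a
$\big(2+\epsilon,\ 2(1+\frac1\epsilon)(1+\ln\frac{n}{OPT})\big)$-approximation.\footnote{Bounds involving $n/OPT$ are to be read with $a_i\le1$. Otherwise, scaling the costs so that $OPT=n$ would give a constant ratio for set cover.}
The same paper gives a greedy $(2,1+\ln n)$-approximation. These two results are incomparable. The first has a constant ratio when an active machine handles a bounded number of jobs on average, but the ratio diverges as the makespan approaches $2T$. The second reaches $2T$, but its ratio grows with the size of the instance.

We prove one bound that implies both. Consider any feasible schedule. Let $n_i$ be its number of jobs on machine $i$, let $O=\{i:n_i\ge1\}$, and let $A=\sum_{i\in O}a_i$ and $C$ be its activation and assignment costs. Define the weighted arithmetic and geometric means of the $n_i$ by
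\[
\bar n=\frac1A\sum_{i\in O}a_in_i,\qquad \ln\tilde n=\frac1A\sum_{i\in O}a_i\ln n_i ,
\]
with $\bar n=\tilde n=1$ if $A=0$. Let $\pmax$ be the largest processing time not exceeding $T$. We find a schedule with makespan at most $T+\pmax\le2T$ and cost at most
\begin{equation}\label{eq:main}
C+(1+\ln\bar n)\,A .
\end{equation}
We always have $\bar n\le n$, and $\bar n\le n/A$ when all $a_i\le 1$. In the setting of \cite{KLS} this is therefore a $(2,1+\ln\frac n{OPT})$-approximation. When all $a_i=0$, it is the guarantee of Shmoys and Tardos \cite{ST} for the generalized assignment problem.

Little room is left in (\ref{eq:main}). The coefficient of $C$ clearly cannot be below $1$. Even with all costs zero, a makespan factor below $3/2$ is $NP$-hard to achieve \cite{LST}, and Azar, Panigrahi and Vardi \cite{APV} rule out every constant below $2$ under the Almost-Exponential Time Hypothesis. Finally, Trevisan \cite{Trevisan} showed that set cover with sets of size at most $k$ is $NP$-hard to approximate within $\ln k-O(\ln\ln k)$. This is the special case of our problem with unit activation costs, $p_{i,j}\in\{0,\infty\}$ and $\bar n\le k$.

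The arithmetic mean can still be pessimistic. Suppose that costs are uniform, $\sqrt n$ machines run one job each, and one machine runs all the others. Then $\bar n\approx\sqrt n$, while $\tilde n$ is close to $1$. Our second result has the same makespan $T+\pmax$ and cost at most
\begin{equation}\label{eq:second}
C+\big(\ln\tilde n+4\sqrt{\ln\tilde n}+11\big)A .
\end{equation}
The exact form $C+(1+\ln\tilde n)A$ is obtained here only with makespan $2T+\pmax$.

\subsection{Related Work on Scheduling}

Lenstra, Shmoys and Tardos \cite{LST} gave the $2$-approximation for makespan on unrelated machines, and Shmoys and Tardos \cite{ST} extended it to assignment costs. When both kinds of cost are present, \cite{KLS} obtain makespan $(3+\epsilon)T$ with a logarithmic cost ratio. Fleischer \cite{Fleischer} and Li and Khuller \cite{LK} developed the greedy approach further, using the submodularity of generalized flows. The work of Li and Khuller is the closest to ours. They allow activation costs that depend on the load, and fractionally assign $n-\epsilon$ jobs at $1+\ln(n/\epsilon)$ times the optimal cost. For our problem this gives a $(2,(1+o(1))\ln n)$-approximation. To our knowledge, no earlier algorithm with makespan $2T$ has a ratio logarithmic in $\bar n$, or preserves the assignment cost in the presence of activation costs. The online problem is studied in \cite{ABFP}.

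\subsection{Related Work on Covering}

Without capacities, guarantees of our type are classical. Chv\'atal's analysis of greedy set cover \cite{Chvatal} charges each optimal set according to its own size. Young \cite{Young} obtained such a bound for non-metric uncapacitated facility location, with coefficient $1$ on the assignment cost.

We use several known techniques. Our greedy rule is the relative greedy heuristic of Zelikovsky \cite{Zel}; see Kortsarz, Nutov and Shalom \cite{KNS} for a general form. The cuts in Section~\ref{sec:lp} are modeled on Wolsey's inequalities for submodular cover \cite{Wolsey}. Generating cuts only when a rounding procedure fails goes back to Carr et al.\ \cite{CFLP}, and was applied to capacitated facility location by An, Singh and Svensson \cite{ASS}. The averaging of dual prices in Section~\ref{sec:own} is inspired by Aumann--Shapley cost sharing \cite{AS}.

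\subsection{Our Contributions}

The paper contains the following results. All algorithms are deterministic.
\begin{itemize}
\item A simple greedy algorithm with cost $C+(1+\ln\tilde n)A$ and makespan $2T+\pmax$ (Theorem~\ref{thm:simple}). It lets a machine be \emph{rented}, at price $a_i$ per job, as well as \emph{bought}.
\item A rounding algorithm that achieves (\ref{eq:main}) with makespan $T+\pmax$ (Theorem~\ref{thm:main}). An LP solution decides how much of each machine may be rented. The rented part reduces the gain from buying the machine, but this loss is paid for by the machine's own term in the LP objective.
\item A second family of cuts, which gives (\ref{eq:second}) with makespan $T+\pmax$ (Theorem~\ref{thm:own}).
\item Extensions to release times and to jobs that may be dropped for a penalty (Section~\ref{sec:ext}).
\end{itemize}

\section{LP Rounding for Machine Activation}\label{sec:lp}

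We discard all pairs $(i,j)$ with $p_{i,j}>T$ and scale time so that $T=1$. Thus $p_{i,j}\le1$ for every remaining pair, and sums and minima range over these pairs only. The input is rational, and we scale the costs to be integers. We write $a(S)=\sum_{i\in S}a_i$ and $c\cdot x=\sum_{i,j}c_{i,j}x_{i,j}$. Let $M_0$ be the set of machines with $a_i=0$. The symbols $O,n_i,A,C$ always refer to an arbitrary feasible schedule, which the algorithms do not know.

Our relaxation starts from the constraints
\begin{equation}\label{eq:lp}
\sum_i x_{i,j}=1\ \ \forall j\in J,\qquad \sum_jp_{i,j}x_{i,j}\le y_i\le1\ \ \forall i\in M,\qquad x\ge0 .
\end{equation}
A feasible schedule gives an integral solution in which $y$ is the indicator vector of $O$. Each of our algorithms ends by applying the following result.

\begin{theorem}[Shmoys and Tardos \cite{ST}]\label{thm:ST}
Given assignment costs and a fractional assignment $x$ of all jobs, one can find in polynomial time an integral assignment of no greater cost in which each machine $i$ has load at most $\sum_jp_{i,j}x_{i,j}+\max\{p_{i,j}:x_{i,j}>0\}$.
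\end{theorem}

\subsection{Buying and Renting Machines}

A \emph{system} $R$ is a finite set of \emph{copies}. A copy $r$ has a capacity $b_r\ge0$, and a cost $c_{r,j}\ge0$ and a size $p_{r,j}\ge0$ for each job $j$ that it can run. Let $\val(R)$ be the least cost of a fractional assignment of all jobs to the copies that respects the capacities. All systems below admit such an assignment. By LP duality, $\val(R)=\max_{\beta\ge0}D_R(\beta)$, where
\[
D_R(\beta)=\sum_j\min_{r\in R}\,(c_{r,j}+\beta_rp_{r,j})-\sum_{r\in R}b_r\beta_r .
\]
We call a maximizer an \emph{optimal price vector}.

The next lemma is a form of the submodularity used in \cite{Fleischer,KLS,LK}. We include a proof by the standard lattice argument (cf.\ \cite{Topkis}).

\begin{lemma}\label{lem:sub}
(a) For any system $R$ and additional copies $r_1,\dots,r_h$,
\[
\val(R)-\val(R\cup\{r_1,\dots,r_h\})\le\sum_{t=1}^h\big(\val(R)-\val(R\cup\{r_t\})\big).
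\]
(b) Let $R'$ be obtained from $R$ by adding copies and raising capacities. If $\beta$ is optimal for $R$, then $R'$ has an optimal price vector that is at most $\beta$ on every copy of $R$.
\end{lemma}

\begin{proof}
Let $R^1$ and $R^2$ each be obtained from $R$ by adding copies and raising capacities, and let $\beta^1,\beta^2$ be optimal for them. Let $R^\cup$ contain the copies in either system and $R^\cap$ the copies in both. A common copy gets the larger capacity and the smaller price in $R^\cup$, and the smaller capacity and the larger price in $R^\cap$. Other copies keep their capacity and price. Call the resulting price vectors $\beta^\cup$ and $\beta^\cap$.

Fix a job, and let $\mu^1,\mu^2$ be its terms in $D_{R^1}(\beta^1)$ and $D_{R^2}(\beta^2)$. Its term in $D_{R^\cup}(\beta^\cup)$ is $\min(\mu^1,\mu^2)$, and its term in $D_{R^\cap}(\beta^\cap)$ is at least $\max(\mu^1,\mu^2)$. By the rearrangement inequality, the total of the terms $b_r\beta_r$ does not increase. Hence
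\[
D_{R^\cup}(\beta^\cup)+D_{R^\cap}(\beta^\cap)\ge\val(R^1)+\val(R^2).
\]
Taking $R^1=R\cup\{r_1,\dots,r_{t-1}\}$ and $R^2=R\cup\{r_t\}$ gives
$\val(R^1)-\val(R^1\cup\{r_t\})\le\val(R)-\val(R\cup\{r_t\})$. Summing over $t$ proves (a). Taking $R^1=R$, $\beta^1=\beta$ and $R^2=R'$ shows that $\beta^\cup$ is optimal for $R'$, which proves (b).
\end{proof}

We use two kinds of copies of machine $i$, both with sizes $p_{i,j}$. The \emph{bought} copy has capacity $1$ and costs $c_{i,j}$. A \emph{rented} copy has costs $c_{i,j}+a_i$ and a capacity to be specified. We write $R+i$ for $R$ with the bought copy of $i$ added. The \emph{gain} of $i$ in $R$ is $g_i=\val(R)-\val(R+i)\ge0$.

\begin{lemma}\label{lem:final}
Let $R$ consist of the bought copies of a set $S$ and some rented copies. Suppose that the copies of each machine have total capacity at most $b$. Then we can find a schedule with cost at most $a(S)+\val(R)$ and makespan at most $b+\pmax$.
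\end{lemma}

\begin{proof}
Take an optimal assignment for $R$ and merge the copies of each machine. Apply Theorem~\ref{thm:ST} with costs $c_{i,j}$ for $i\in S$ and $c_{i,j}+a_i$ for $i\notin S$. If a machine outside $S$ receives a job, the rent of that job covers its activation cost.
\end{proof}

\subsection{A Simple Algorithm with Makespan $3T$}

All our algorithms grow a set $S\supseteq M_0$ of bought machines by the same rule. Given the gains in the current system, put
\[
\rho=\max\big(\{1\}\cup\{g_i/a_i: i\notin S\}\big).
\]
The \emph{greedy rule} stops if $\rho=1$, and otherwise adds to $S$ a machine with $g_i=\rho a_i$. The following lemma accounts for the cost of such a process. It does not require $\rho$ to decrease over time.

\begin{lemma}\label{lem:account}
Let $f(k)=\sum_{q=1}^n\omega_q\min(k,q)$, where all $\omega_q\ge0$. Let $\rho_0,\dots,\rho_h\ge1$ with $\rho_h=1$, and let $\pi_0,\dots,\pi_{h-1}\ge0$. Suppose that the reals $X_0,\dots,X_h$ satisfy $X_t\le f(\rho_t)$ for $t\le h$ and $X_{t+1}\le X_t-\rho_t\pi_t$ for $t<h$. Then
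\[
X_h+\sum_{t<h}\pi_t\le\sum_q\omega_q(1+\ln q).
\]
\end{lemma}

\begin{proof}
Fix $k\ge1$, and let $t'$ be the first index with $\rho_{t'}\le k$. Then
\[
X_h+\sum_{t<h:\ \rho_t\le k}\rho_t\pi_t\ \le\ X_h+\sum_{t'\le t<h}\rho_t\pi_t\ \le\ X_{t'}\ \le\ f(k).
\]
Divide by $k^2$ and integrate over $k\ge1$. The left side becomes $X_h+\sum_t\pi_t$. On the right, $\int_1^\infty\min(k,q)k^{-2}dk=1+\ln q$.
\end{proof}

\begin{theorem}\label{thm:simple}
In polynomial time we can find a schedule with makespan at most $2T+\pmax$ and cost at most $C+\sum_{i\in O}a_i(1+\ln n_i)$.
\end{theorem}

\begin{proof}
Let $R$ consist of the bought copies of $S$ and a rented copy of capacity $1$ of \emph{every} machine. Start from $S=M_0$, follow the greedy rule, and apply Lemma~\ref{lem:final} with $b=2$.

At any step, let $L=\{i\in O\setminus S:n_i>\rho\}$. After the bought copies of $L$ are added, the feasible schedule is an assignment of cost $C+\sum_{i\in O\setminus(S\cup L)}a_in_i$. By Lemma~\ref{lem:sub}(a), the quantity $X=\val(R)-C$ is therefore at most $\sum_{i\in O}a_i\min(\rho,n_i)$. Buying machine $i$ lowers $X$ by $\rho a_i$. Now apply Lemma~\ref{lem:account}, with $\omega_q=\sum_{i:n_i=q}a_i$ and with $\pi_t$ the cost of the machine bought in step $t$.
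\end{proof}

The extra $T$ arises because a machine can be bought and rented at once. We cannot simply delete the rented copy when we buy the machine, since this may cancel the whole gain. Instead, we will limit the rented capacity using an LP solution.

\subsection{Integrality Gap of the Natural LP}

The constraints (\ref{eq:lp}) are too weak for this purpose, even with $x_{i,j}\le y_i$ added. Take $n\ge3$ jobs and two machines. The first is free and has processing times $1/(n-2)$. The second has activation cost $1$ and processing times $1/n$. A fractional solution sets $y_2=x_{2,j}=2/n$ for all $j$, and pays $2/n$. Every schedule with makespan at most $1+\pmax$ must use the second machine, and pays $1$.

We therefore add cuts. We will not be able to separate over all of them. It suffices to find a violated cut whenever the rounding fails.

\begin{lemma}\label{lem:roc}
Let $P\subseteq[0,1]^d$ be an explicitly given rational polytope, and let $\emptyset\ne Z\subseteq P$. Let $\ell$ be an affine function whose coefficients are nonnegative and can be computed to any given number of bits in polynomial time. Suppose that a deterministic polynomial time procedure accepts any rational $z\in[0,1]^d$ that is coordinatewise at least some point of $P$, and returns either
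\begin{itemize}
\item[(i)] a schedule of cost at most $\ell(z)$, or
\item[(ii)] an inequality $h\cdot z'\ge h_0$, with $h\ge0$, that holds on $Z$ and fails at $z$.
\end{itemize}
Then for any $\delta>0$, in time polynomial in the input size and $\log(1/\delta)$, we can make the procedure return a schedule of cost at most $\inf_Z\ell+\delta$.
\end{lemma}

\begin{proof}
Round the coefficients of $\ell$ up to rationals, raising $\ell$ by at most $\delta/3$ on $[0,1]^d$. Choose an integer $N$ so that rounding all coordinates up to multiples of $1/N$ raises $\ell$ by at most $\delta/3$. For a threshold $\theta$, let $Q_\theta$ consist of the points $z\in P$ with $\ell(z)\le\theta$ that satisfy every inequality the procedure returns on this grid. These inequalities have polynomial encoding length. So, given a separation oracle, the ellipsoid method finds a point of $Q_\theta$ or proves it empty in polynomial time \cite[Chapter 6]{GLS}.

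To answer a query $z$, first check the explicit constraints. If they hold, round $z$ up to the grid and call the procedure. In case (ii), the inequality also fails at $z$ because $h\ge0$, and we pass it to the ellipsoid method. In case (i), we stop with a schedule of cost at most $\theta+\delta/3$. Case (i) must occur if $z\in Q_\theta$. Thus we either obtain such a schedule or learn that $Q_\theta=\emptyset$, in which case $\ell>\theta$ on $Z$. Binary search on $\theta$ between $0$ and $\ell(1,\dots,1)$, to accuracy $\delta/3$, completes the proof.
\end{proof}

\subsection{Main Rounding Algorithm}

Let $P$ be the polytope (\ref{eq:lp}), and let $Z$ be the set of its points that come from feasible schedules. The procedure receives a vector $(x,y)$ with entries in $[0,1]$ that is at least some point of $P$. It is also given an initial set $S_0\supseteq M_0$. Put $u=y$.

Let $R(S)$ consist of the bought copies of $S$ and, for each $i\notin S$, a rented copy of capacity $u_i$. Each machine now has exactly one copy. The point of $P$ below $(x,y)$ shows that all jobs can be assigned in $R(S)$. Write $V(S)=\val(R(S))$, and let $g_i$ be the gain of $i\notin S$ in $R(S)$. Starting from $S=S_0$, the procedure repeats three steps.

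\begin{enumerate}
\item \emph{Testing a cut.} Compute $V(S)$ and the gains. If $(x',y')=(x,y)$ violates
\begin{equation}\label{eq:cut}
c\cdot x'+\sum_{i\notin S}g_iy'_i\ \ge\ V(S),
\end{equation}
then return this inequality.
\item \emph{Stopping.} If $\rho=1$, return the schedule given by Lemma~\ref{lem:final} with $b=1$.
\item \emph{Buying a machine.} Otherwise, add to $S$ a machine with $g_i=\rho a_i$.
\end{enumerate}

There are at most $m+1$ iterations, and each solves at most $m+1$ linear programs. A returned schedule has makespan at most $1+\pmax$. Inequality (\ref{eq:cut}) has nonnegative coefficients, and it holds on $Z$. Indeed, adding the bought copies of $O\setminus S$ lowers the value to at most $C$, so Lemma~\ref{lem:sub}(a) gives $V(S)-C\le\sum_{i\in O\setminus S}g_i$.

\subsection{Buying a Machine}

The gain $g_i$ is measured with both copies of $i$ present, whereas $R(S\cup\{i\})$ contains only the bought copy. The next lemma bounds the loss. It holds for any $u\in[0,1]^M$ for which all jobs can be assigned.

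\begin{lemma}\label{lem:buy}
For each $i\notin S$ there is a $w\in[0,u_i]$ such that
\[
V(S\cup\{i\})\le V(S)-(1-w)g_i-wa_i .
\]
\end{lemma}

\begin{proof}
Let $x^0$ and $x^1$ be optimal assignments for $R(S)$ and $R(S)+i$. The assignment $(1-\theta)x^0+\theta x^1$ costs $V(S)-\theta g_i$. It puts load at most $\theta$ on the bought copy of $i$, and some load $w(\theta)\le u_i$ on the rented copy. The continuous function $\theta+w(\theta)$ is at most $1$ at $\theta=0$ and at least $1$ at $\theta=1$. Choose $\theta$ at which it equals $1$, and let $w=w(\theta)$.

Now move everything from the rented copy of $i$ to the bought copy, whose load becomes at most $\theta+w=1$. Since all sizes are at most $1$, the moved fractions of jobs add up to at least $w$. The move therefore saves at least $wa_i$ in rent.
\end{proof}

\subsection{Bounding the Cost}

When machine $i$ is bought, up to a $y_i$ fraction of its gain is lost. At the same time, its share $a_iy_i$ of the fractional activation cost is no longer needed. We show that the second effect always pays for the first.

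\begin{lemma}\label{lem:cost}
If the procedure returns a schedule, then for every $K\ge1$ its cost is at most
\[
\ell(x,y)=a(S_0)+c\cdot x+\sum_{i\notin S_0}a_i\Big(y_i\ln K+\frac1K\sum_jx_{i,j}\Big).
\]
\end{lemma}

\begin{proof}
For the current set $S$, define
\[
X=V(S)-c\cdot x,\qquad B=\sum_{i\notin S}a_iy_i,\qquad \Psi=a(S)+\inf_{k\ge1}\Big(B\ln k+\frac Xk\Big).
\]
Since (\ref{eq:cut}) holds at $(x,y)$, we have $X\le\rho B$. The infimum is attained at $k=1$ if $X\le B$, and at $k=X/B$ otherwise. In both cases $1\le k\le\rho$.

Suppose that machine $i$ is bought. We bound the new value of $\Psi$ using the same $k$. By Lemma~\ref{lem:buy} and $g_i=\rho a_i\ge ka_i$, the increase in $\Psi$ is at most
\[
a_i-a_iy_i\ln k-\frac{(1-w)ka_i+wa_i}{k}
=a_i\Big(w\Big(1-\frac1k\Big)-y_i\ln k\Big).
\]
This is at most $0$, because $w\le y_i$ and $0\le 1-1/k\le\ln k$. So $\Psi$ never increases.

Initially, the point of $P$ below $(x,y)$ shows that $X\le\sum_{i\notin S_0}a_i\sum_jx_{i,j}$. Taking $k=K$ gives $\Psi+c\cdot x\le\ell(x,y)$. At the end $\rho=1$, so $k=1$ and $\Psi+c\cdot x=a(S)+V(S)$. By Lemma~\ref{lem:final}, this bounds the cost of the schedule.
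\end{proof}

By Lemmas~\ref{lem:roc} and~\ref{lem:cost}, for any $S_0\supseteq M_0$, rational $K\ge1$ and $\delta>0$, we can find a schedule with makespan at most $1+\pmax$ and cost at most
\begin{equation}\label{eq:K}
C+a(S_0)+\sum_{i\in O\setminus S_0}a_i\Big(\ln K+\frac{n_i}K\Big)+\delta .
\end{equation}
For $S_0=M_0$ and $K=\bar n$, this is (\ref{eq:main}) up to $\delta$. We do not know $\bar n$, so we search for it on a grid. Guessing one machine of $O$ absorbs both the grid error and $\delta$.

\begin{theorem}\label{thm:main}
A deterministic polynomial time algorithm finds a schedule with makespan at most $T+\pmax\le2T$ whose cost is at most $C+(1+\ln\bar n)A$ for every feasible schedule. In particular, if there are no assignment costs and all $a_i\le1$, its cost is at most $(1+\ln\frac n{OPT})OPT$.
\end{theorem}

\begin{proof}
We apply (\ref{eq:K}) with polynomially many choices of parameters, and return the cheapest schedule found.

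The first choice is $S_0=M_0$, $K=1$ and $\delta=1/2$. Costs are integers, so the cost is at most $C+\sum_ia_in_i$. This proves the theorem if $\bar n=1$, which includes the case $A=0$.

Now suppose that $\bar n>1$, and put $\nu=1-1/\bar n$. By integrality, $A\ge1$, $\bar n-1\ge1/a(M)$ and $\nu\ge1/(n\,a(M))$. We use $\delta=1/(3mn^2a(M)^2)$ and try $S_0=M_0\cup\{e\}$ for every machine $e$. We also try
\[
K=1+\frac{(1+\frac1{2m})^t}{a(M)},\qquad t=0,1,2,\dots,
\]
up to the first value that is at least $n$. In one of these runs, $e$ is a most expensive machine of $O$, so that $a_e\ge A/m$, and $\bar n-1\le K-1\le(1+\frac1{2m})(\bar n-1)$. The latter means that $0\le K/\bar n-1\le\nu/(2m)$.

Let $\phi(z)=\ln z+1/z-1$. On $[1,\infty)$ this function is increasing and satisfies
$\frac12(1-1/z)^2\le\phi(z)\le\frac12(z-1)^2$. In the chosen run, (\ref{eq:K}) equals
\[
C+(1+\ln\bar n)A+A\,\phi(K/\bar n)-a_e\Big(\ln K+\frac{n_e}K-1\Big)+\delta .
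\]
We have $\phi(K/\bar n)\le\nu^2/(8m^2)$. The last parenthesis is at least $\phi(K)\ge\phi(\bar n)\ge\nu^2/2$. So the last three terms add up to at most $\delta-3A\nu^2/(8m)\le0$.

The final claim follows because $\sum_ia_in_i\le n$ when all $a_i\le1$.
\end{proof}

\section{Charging Each Machine for Its Own Jobs}\label{sec:own}

We now replace the arithmetic mean by the geometric mean, keeping the makespan at $T+\pmax$. In the proof of Theorem~\ref{thm:simple}, a machine of $O$ with few jobs was charged only its rent, because its rented copy could hold all those jobs. With limited rented capacities this is no longer true. We will make the rented capacities a constant factor larger than the LP suggests, and show that the shortage then has only a small effect.

Fix a rational $\epsilon\in(0,1]$, and put $\Lambda=4+4/\epsilon$. We introduce variables $y_{i,q}\ge0$ for $1\le q\le n$, where $y_{i,q}=1$ means that machine $i$ runs exactly $q$ jobs. Let $P$ be given by (\ref{eq:lp}) with $y_i=\sum_qy_{i,q}$, and let $Z$ again be the set of points that come from feasible schedules. Given $(x,y)$ that is at least some point of $P$, we set
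\[
u_i=\min(1,\Lambda y_i),\qquad S_0=M_0\cup\{i:u_i=1\}.
\]
We define $R(S)$, $V(S)$, $g_i$ and $X=V(S)-c\cdot x$ as before. Steps 2 and 3 of the procedure are unchanged, and Step 1 will test a different cut. In the next two subsections, $S\supseteq S_0$ is fixed.

\subsection{Scaling the Rented Capacities}

For $s\ge1$, let $R_s$ be $R(S)$ with all rented capacities multiplied by $s$. These systems are used only to construct the cut, so their capacities may exceed $1$. For $i\notin S$, put
\[
v(s)=\val(R_s),\qquad v_i(s)=\val(R_s+i),\qquad g_i(s)=v(s)-v_i(s)\ge0 .
\]
The functions $v$ and $v_i$ are continuous, piecewise linear and nonincreasing. Also $v(1)=V(S)$ and $g_i(1)=g_i$.

For a price vector $\beta$, let $\beta_i$ denote the price of the rented copy of $i$, and let $U(\beta)=\sum_{i\notin S}u_i\beta_i$. If $\beta$ is optimal for $R_s$, then evaluating $D_{R_{s'}}$ at $\beta$ gives
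\begin{equation}\label{eq:slope}
v(s')\ge v(s)-(s'-s)U(\beta)\qquad\text{for all }s'\ge1 .
\end{equation}
Hence $U(\beta)=-v'(s)$ whenever $s>1$ and $v$ is differentiable at $s$. The same holds for $v_i$ and the optimal price vectors of $R_s+i$.

\begin{lemma}\label{lem:point}
Let $s>1$ be a point at which $v$ and all $v_i$ are differentiable, and let $\beta$ be optimal for $R_s$. For every feasible schedule and every $L\subseteq O\setminus S$,
\[
v(s)-sv'(s)\ \le\ C+\sum_{i\in L}\big(g_i(s)-sg_i'(s)\big)+\sum_{i\in O\setminus(S\cup L)}(a_in_i+\beta_i).
\]
\end{lemma}

\begin{proof}
Form a system $R^\beta$ from $R_s$ by replacing the rented capacities with their prices. That is, the rented copy of each $i\notin S$ gets sizes $0$ and costs $c_{i,j}+a_i+\beta_ip_{i,j}$. Then $\val(R^\beta)-sU(\beta)$ is the maximum of $D_{R_s}$ over the prices of the bought copies, with the other prices fixed at $\beta$. Since $\beta$ is optimal,
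\[
\val(R^\beta)=v(s)+sU(\beta)=v(s)-sv'(s).
\]
By Lemma~\ref{lem:sub}(b), the system $R_s+i$ has an optimal price vector $\hat\beta$ that is at most $\beta$ on the rented copies. The same argument gives
\[
\val(R^\beta+i)\ge\val(R^{\hat\beta}+i)=v_i(s)-sv_i'(s).
\]
So the gain of $i$ in $R^\beta$ is at most $g_i(s)-sg_i'(s)$.

After the bought copies of $L$ are added to $R^\beta$, the feasible schedule is a valid assignment. Its loads are at most $1$, so it costs at most $C+\sum_{i\in O\setminus(S\cup L)}(a_in_i+\beta_i)$. The claim now follows from Lemma~\ref{lem:sub}(a).
\end{proof}

\subsection{The New Cut}

The prices $\beta_i$ at a single value of $s$ can be much larger than $X$. We control them by averaging over $s$. If $X\le0$, Step 1 tests nothing, so assume that $X>0$.

Let $s_0=1$, and let $\beta^0$ be a basic optimal price vector for $R_1$. Let $\eta$ be the largest number in $(0,1]$ with $\eta\,U(\beta^0)\le X$. For $t\ge1$, put $s_t=1+2^{t-1}\eta$, and let $\beta^t$ be a basic optimal price vector for $R_{s_t}$. Let $\tau$ be the first $t\ge1$ for which $s_t\ge\Lambda$ or $v(s_t)\le c\cdot x$. Since $\eta$ has polynomial encoding length, $\tau$ is polynomially bounded. Define
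\[
\gamma_i=\sum_{t=0}^{\tau-1}(s_{t+1}-s_t)\,\beta_i^t\qquad(i\notin S).
\]
Step 1 tests the following inequality at $(x',y')=(x,y)$, and returns it if it fails:
\begin{equation}\label{eq:cut2}
\Big(1-\frac1{s_\tau}\Big)\,c\cdot x'+\sum_{i\notin S}\sum_q\big(\min(g_i,qa_i)+\gamma_i\big)y'_{i,q}\ \ge\ v(1)-\frac{v(s_\tau)}{s_\tau}.
\end{equation}
Its coefficients are nonnegative.

\begin{lemma}\label{lem:valid}
Inequality (\ref{eq:cut2}) holds on $Z$.
\end{lemma}

\begin{proof}
Fix a feasible schedule, and let $L=\{i\in O\setminus S:g_i\le a_in_i\}$. For $s\in(s_t,s_{t+1})$, Lemma~\ref{lem:sub}(b) provides an optimal price vector for $R_s$ that is at most $\beta^t$. So, for all but finitely many such $s$, the inequality of Lemma~\ref{lem:point} holds with $\beta^t$ in place of $\beta$.

Divide this inequality by $s^2$ and integrate over $[1,s_\tau]$. For a continuous piecewise linear function $F$,
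\[
\int_1^{s_\tau}\frac{F(s)-sF'(s)}{s^2}\,ds=F(1)-\frac{F(s_\tau)}{s_\tau}.
\]
The left side therefore becomes $v(1)-v(s_\tau)/s_\tau$, and $C$ becomes $(1-1/s_\tau)C$. A machine $i\in L$ contributes $g_i-g_i(s_\tau)/s_\tau\le g_i$. Any other machine of $O\setminus S$ contributes at most $a_in_i+\gamma_i$. In both cases the contribution is at most $\min(g_i,n_ia_i)+\gamma_i$.
\end{proof}

\begin{lemma}\label{lem:excess}
If Step 1 does not return an inequality, then $X\le(1+\epsilon)\sum_{i,q}a_iy_{i,q}\min(\rho,q)$.
\end{lemma}

\begin{proof}
We may assume that $X>0$. For $t\ge1$ we have $s_{t+1}-s_t\le2(s_t-s_{t-1})$. By (\ref{eq:slope}), we also have $(s_t-s_{t-1})U(\beta^t)\le v(s_{t-1})-v(s_t)$. Since $v(s_{\tau-1})>c\cdot x$, it follows that
\[
\sum_{i\notin S}u_i\gamma_i=\sum_{t=0}^{\tau-1}(s_{t+1}-s_t)U(\beta^t)\le X+2\big(v(1)-v(s_{\tau-1})\big)\le3X .
\]
For $i\notin S$ we have $u_i=\Lambda y_i$, and so $\sum_{i\notin S}y_i\gamma_i\le3X/\Lambda$. Using also $g_i\le\rho a_i$, inequality (\ref{eq:cut2}) at $(x,y)$ gives
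\[
X-\frac{v(s_\tau)-c\cdot x}{s_\tau}\ \le\ \sum_{i,q}a_iy_{i,q}\min(\rho,q)+\frac{3X}\Lambda .
\]
By the choice of $\tau$ and because $v(s_\tau)\le v(1)$, the fraction on the left is at most $X/\Lambda$. The claim follows since $1-4/\Lambda=1/(1+\epsilon)$.
\end{proof}

\subsection{Bounding the Cost}

Combining Lemma~\ref{lem:excess} with the accounting of Lemma~\ref{lem:account} gives our second result.

\begin{theorem}\label{thm:own}
For any rational $\epsilon\in(0,1]$, a deterministic polynomial time algorithm finds a schedule with makespan at most $T+\pmax\le2T$ whose cost, for every feasible schedule, is at most
\[
C+\sum_{i\in O}a_i\Big((1+\epsilon)\ln n_i+\frac4\epsilon+7\Big).
\]
By trying several values of $\epsilon$, we obtain cost at most $C+(\ln\tilde n+4\sqrt{\ln\tilde n}+11)A$.
\end{theorem}

\begin{proof}
Suppose that the procedure returns a schedule. If machine $i$ is bought in step $t$, put $\pi_t=(1-u_i)a_i$. By Lemma~\ref{lem:buy}, this step lowers $X$ by at least $(1-u_i)g_i=\rho\pi_t$. By Lemma~\ref{lem:excess}, we may apply Lemma~\ref{lem:account} with $\omega_q=(1+\epsilon)\sum_ia_iy_{i,q}$.

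Every $i\in S_0$ has $a_i=a_iu_i$. So the final set $S$ satisfies
\[
a(S)\le\sum_t\pi_t+\sum_ia_iu_i\le\sum_t\pi_t+\Lambda\sum_ia_iy_i .
\]
Hence the cost of the schedule is at most
\[
a(S)+V(S)\ \le\ c\cdot x+\sum_{i,q}a_iy_{i,q}\big(\Lambda+(1+\epsilon)(1+\ln q)\big).
\]
By Lemma~\ref{lem:valid}, we can apply Lemma~\ref{lem:roc} with the right side as $\ell$ and with $\delta=1/2$. Note that $\Lambda+1+\epsilon\le4/\epsilon+6$. If $A\ge1$, the additive $\delta$ is at most $A$. If $A=0$, it disappears because costs are integers. This proves the first bound.

For the second bound, try $\epsilon=1/t$ for $t=1,\dots,n$ and keep the cheapest schedule. The choice $t=\max(1,\lceil\frac12\sqrt{\ln\tilde n}\,\rceil)$ gives $\frac1t\ln\tilde n+4t\le4\sqrt{\ln\tilde n}+4$.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Release Times}

Suppose that job $j$ cannot start on machine $i$ before time $r_{i,j}$. As in \cite{KLS}, we discard the pairs with $r_{i,j}+p_{i,j}>T$ and then ignore the release times. Every job is released on its assigned machine by time $T$, and the load of that machine is at most $2T$. So Theorems~\ref{thm:main} and~\ref{thm:own} hold with makespan $3T$. For this variant, \cite{KLS} obtain makespan $(3+\epsilon)T$ with a cost ratio proportional to $1+1/\epsilon$.

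\subsection{Dropping Jobs}

Suppose that each job may be dropped for a given penalty. Add a machine with zero activation cost and zero processing times, and use the penalties as its assignment costs. Theorems~\ref{thm:main} and~\ref{thm:own} then apply with the total penalty included in $C$, so it too has coefficient $1$. Dropped jobs do not count towards $\bar n$ or $\tilde n$.

\section{Conclusions}

At makespan $2T$, machine activation can be approximated as well as set cover with the same average set size, up to lower order terms, and assignment costs are paid only once. Two refinements remain open. We do not know whether the bound $C+\sum_{i\in O}a_i(1+\ln n_i)$ of Theorem~\ref{thm:simple} can be achieved exactly with makespan $2T$; Theorem~\ref{thm:own} matches only its leading term. We also do not know whether $1+\ln n_i$ can be replaced by the harmonic number $H_{n_i}$, as is possible without capacities.

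\end{document}
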